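# Single-Peaked Hedonic Games: A Complexity Picture for Sizes and Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an anonymous hedonic game, agents care only about the size of their coalition. In a hedonic diversity game, they care only about its ratio of red to blue members. Single-peaked preferences are the standard restriction in both models. They have long been known not to guarantee core or Nash stability, but the complexity of deciding whether a stable outcome exists has remained open. We settle this question for anonymous games. With strict preferences, deciding whether the core is non-empty is NP-complete, whereas Nash stable and strictly core stable outcomes can be found in polynomial time whenever they exist. With ties, all three problems are NP-complete. Moreover, we show that the algorithm for Nash stability has no counterpart for ratios: in diversity games, the problem is NP-complete already for two colors and strictly single-peaked preferences.

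## 1. Introduction

Hedonic games describe the formation of groups among agents who judge an outcome solely by the group they end up in [8]. Since there are exponentially many groups, much of the literature considers models in which one number summarizes a group. In *anonymous games* [2, 4] this number is the size, and in *hedonic diversity games* [5] it is the ratio between two classes of agents. In both cases it is natural to assume that every agent has an ideal value and becomes less satisfied as she moves away from it. Such preferences are called *single-peaked*.

The basic computational task is to decide whether a game has a stable outcome. We consider three classical notions:

- *Nash stability*, where nobody gains by switching coalitions alone;
- *core stability*, where no group can break away to the strict benefit of all its members; and
- *strict core stability*, where no group can break away to the benefit of one member without harming another.

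Single-peaked anonymous games already appear in the two papers that started the modern study of hedonic games. Banerjee, Konishi and Sönmez [2] showed that their core can be empty. Bogomolnaia and Jackson [4] showed that they may lack a Nash stable outcome, although the weaker notion of individual stability can always be attained. Bredereck, Elkind and Igarashi [5] proved analogous statements for diversity games.

Without single-peakedness, deciding existence is NP-complete for core and Nash stability in anonymous games [1], and for Nash stability in diversity games [3]. The underlying reductions use preferences that are not single-peaked, and to the best of our knowledge the single-peaked case of each problem has remained open.

**Our Contribution.** We classify all three stability notions for single-peaked anonymous games, as well as Nash stability for single-peaked diversity games; see Table 1.

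| Model | Stability | Strictly single-peaked | Single-peaked with ties |
|---|---|---|---|
| Anonymous | Nash | P (Theorem 2) | NP-complete (Theorem 6) |
| Anonymous | Strict core | P (Theorem 3) | NP-complete (Theorem 6) |
| Anonymous | Core | NP-complete (Theorem 5) | NP-complete (Theorem 5) |
| Diversity, two colors | Nash | NP-complete (Theorem 7) | NP-complete (Theorem 7) |

*Table 1: The complexity of deciding whether a stable outcome exists.*

Our starting point is the key idea of Ganian, Hamm, Knop, Schierreich and Suchý [9]: once a little information about the available deviations is fixed, stability becomes an assignment problem, which can be solved inside a dynamic program. They obtain this information by branching, at a cost exponential in their parameters. We show that, for strictly single-peaked preferences over sizes, the information relevant to an agent is determined by the sizes that occur next to her peak. It can therefore be guessed during a single sweep over the sizes.

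The lower bounds exhibit three ways in which this locality fails:

- a blocking coalition can recruit agents from distant sizes;
- ties let an agent stay far from her peak; and
- a single new member can move a ratio by a long distance.

Here we adapt two further devices from [9]: a trap which makes unwanted leftover agents unstable, and the use of ratios as labels which are read by agents who consider joining.

**Related Work.** Woeginger [13] surveyed the complexity of the core and asked whether one can efficiently give all agents a size in their approved intervals. Constantinescu et al. [6] answered this affirmatively, and also gave algorithms for welfare objectives under single-peaked preferences. Their results concern optimality rather than stability. Peters [11] showed that Nash stability is hard in anonymous games with dichotomous preferences, and Suksompong [12] proved existence results for anonymous games in which all agents rank the sizes alike. Anonymous preferences have recently also been studied for agents placed on a graph [7].

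Combining a guess with a flow computation was used for Nash stability in diversity games by Boehmer and Elkind [3], and unstable gadgets serving as traps go back at least to Ballester [1]. Our trap is modeled on the seven-agent example of [2]. The chain of consecutive sizes in the proof of Theorem 6 follows an argument of [3] for agents who approve a single size.

## 2. Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\mathbf 1_P$ is $1$ if $P$ holds and $0$ otherwise.

### 2.1. Games and Stability

A game has $n$ agents, and an *outcome* partitions them into *coalitions*. Every coalition has a *value*, and every agent $i$ has a weak order $\succeq_i$ over values. In an *anonymous game*, the value is the size. In a *diversity game*, each agent is red or blue, and a coalition with $r$ red and $b$ blue agents has as its value the *ratio* $r/b\in[0,\infty]$. This is an increasing function of the customary fraction $r/(r+b)$, so it leads to the same notion of single-peakedness.

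The size or ratio *of an agent* is that of her coalition, and a size is *used* if some coalition has it. The word "prefers" always refers to strict preference.

A *target* of an agent is a value she can obtain by joining another coalition or by being alone. An outcome is *Nash stable* if nobody prefers one of her targets to her current value. A set of agents *blocks* if all its members prefer its value to their current ones. It *weakly blocks* if all of them weakly prefer it and at least one prefers it. An outcome is *core stable* if no set blocks, and *strictly core stable* if no set weakly blocks. Each of the three notions implies *individual rationality*: nobody prefers being alone.

In an anonymous game, the *load* $\lambda(k)$ is the number of agents who prefer size $k$ to their current size. An outcome is core stable if and only if $\lambda(k)<k$ for all $k\in[n]$.

For each model and stability notion we study the following problem.

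> **Input:** A game with explicitly listed preference orders.
> **Question:** Does the game have a stable outcome?

All problems in Table 1 belong to NP. For Nash stability one inspects all targets. For the two cores one counts, for each size, the agents who prefer it and those who weakly prefer it.

### 2.2. Single-Peaked Preferences

An order $\succeq$ is *single-peaked* if there is a *peak* $p$ such that $v\succeq u$ whenever $u<v\le p$ or $p\le v<u$. It is *strictly single-peaked* if it also has no ties.

For $p\le h$, let $\langle p,h\rangle$ be the strictly single-peaked order which lists, from best to worst,

1. the values in $[p,h]$ in increasing order,
2. the values below $p$ in decreasing order, and
3. the values above $h$ in increasing order.

We write $\langle p\rangle$ for $\langle p,p\rangle$. Thus an agent with order $\langle p\rangle$ wants a value that is as large as possible without exceeding $p$.

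**Example 1.** Let agent $a$ have order $\langle1\rangle$ over sizes, and let $b,c,d$ have order $\langle2\rangle$. The outcome $\{a\},\{b,c\},\{d\}$ is core stable, as its only non-zero load is $\lambda(2)=1$. It is not strictly core stable, since $\{b,d\}$ weakly blocks. It is not Nash stable either, since $d$ wants to join $a$.

## 3. Algorithms for Strict Preferences

Throughout this section, games are anonymous and strictly single-peaked. We first show that Nash stability is a local condition.

**Lemma 1.** *Let $s_1<\dots<s_k$ be the sizes used in an outcome, and set $s_0=0$ and $s_{k+1}=\infty$. An agent $i$ with peak $p\in(s_j,s_{j+1}]$ and size $t$ prefers none of her targets if and only if one of the following holds:*

- *(a) $t=s_j$, only one coalition has size $s_j$, and either $j=k$ or $s_j\succeq_i s_{j+1}+1$;*
- *(b) $t\in\{s_{j+1},s_{j+1}+1\}$ and $t\succeq_i s_j+1$.*

*Proof.* Suppose that $t\le s_j$. If a coalition other than her own has size $s_j$, then $i$ prefers the target $s_j+1\le p$. Otherwise $t=s_j$, and only one coalition has this size. Being alone or joining a smaller coalition then gives a size of at most $t$, which is no improvement. Larger coalitions, if there are any, give targets above $p$, of which $s_{j+1}+1$ is the best. This yields (a).

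Now suppose that $t\ge s_{j+1}$. If $t>s_{j+1}+1$, then $i$ prefers the target $s_{j+1}+1$. Otherwise, coalitions of size at least $s_{j+1}$ give targets of at least $t\ge p$, which are no improvement. All remaining targets are at most $s_j+1\le p$, and $s_j+1$ is one of them. This yields (b). ∎

**Theorem 2.** *In strictly single-peaked anonymous games, one can find a Nash stable outcome or determine that none exists in time $O(n^4)$.*

*Proof.* We choose the used sizes in increasing order. A *record* is a triple $(s,\beta,\gamma)\in\{0,\dots,n\}^3$. It expresses that $s$ is the size chosen last and that, among the agents with peak at most $s$, exactly $\beta$ receive size $s$ and exactly $\gamma$ receive size $s+1$.

The *deficit* of the record is $\alpha=0$ if $s=0$ or $\beta$ is a positive multiple of $s$. It is $\alpha=s-\beta$ if $\beta<s$. All other records are discarded.

For convenience, let all agents rank $n+1$ last. We add an arc from $(s,\beta,\gamma)$ to $(s',\beta',\gamma')$ if $s<s'$, if $\gamma=0$ or $s'=s+1$, and if the agents with peak in $(s,s']$ can be partitioned into

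- $\alpha$ agents $i$ with $s\succeq_i s'+1$, who receive size $s$;
- $\beta'-\gamma$ agents $i$ with $s'\succeq_i s+1$, who receive size $s'$; and
- $\gamma'$ agents $i$ with $s'+1\succeq_i s+1$, who receive size $s'+1$.

A record $(s,\beta,0)$ with $s\ge1$ is *final* if exactly $\alpha$ agents have a peak above $s$. These agents receive size $s$. We search for a path from $(0,0,0)$ to a final record.

Such a path gives every agent a size. Each size $s\ge 1$ on the path is given to $\beta+\alpha$ agents. This number is a positive multiple of $s$, and it equals $s$ if $\alpha>0$. No other size is given to anyone, because $\gamma>0$ forces the next size to be $s+1$. Hence the assignment is realized by an outcome, which is Nash stable by Lemma 1.

Conversely, take a Nash stable outcome and form the record of each used size $s$. By Lemma 1(a), if some agent with peak above $s$ has size $s$, then only one coalition has that size. So the number of such agents is exactly the deficit. By Lemma 1, the records form a path of the required kind.

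It remains to bound the running time. For each pair $(s,s')$ and each subset of the three groups, we precompute the number of agents with peak in $(s,s']$ who are eligible only for groups in that subset. This takes $O(n^3)$ time, after which Hall's theorem decides the existence of an arc in constant time. An arc leaving a given record is determined by $s'$ and $\gamma'$. There are $O(n^2)$ records with $\gamma=0$, each with $O(n^2)$ candidate arcs, and $O(n^3)$ other records, each with $O(n)$ candidate arcs. ∎

The same sweep handles the strict core.

**Theorem 3.** *In strictly single-peaked anonymous games, one can find a strictly core stable outcome or determine that none exists in time $O(n^4)$.*

*Proof.* An agent who prefers a used size $k$ weakly blocks together with $k-1$ members of a coalition of that size. For an unused size, weak blocking is the same as blocking, since there are no ties. Thus an outcome is strictly core stable if and only if everybody has her favorite used size and $\lambda(k)<k$ for every unused $k$.

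Consider a pair $s<s'$ from $\{0,\dots,n,\infty\}$ other than $(0,\infty)$. Send each agent with peak in $(s,s']$ to whichever of $s,s'$ she prefers, but never to $0$ or $\infty$. If $s$ and $s'$ are consecutive used sizes (or sentinels), this is her favorite used size, and all sizes she prefers to it lie strictly between $s$ and $s'$. Call the pair *good* if every size $k$ with $s<k<s'$ is preferred by fewer than $k$ of these agents.

Add an arc between good pairs $(s,s')$ and $(s',s'')$ if together they send a positive multiple of $s'$ agents to $s'$. The sets of sizes used by strictly core stable outcomes then correspond to the paths from a pair $(0,\cdot)$ to a pair $(\cdot,\infty)$. The graph can be built and searched in time $O(n^4)$. ∎

## 4. Lower Bounds for Anonymous Games

We now show that tractability is lost if we pass to the core or permit ties. All our reductions start from Independent Set or 3-SAT, which are NP-complete [10].

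The first reduction needs a trap which can absorb only a few additional agents. There are seven *trap agents*: two with order $\langle3,6\rangle$, one with order $\langle5\rangle$, and four with order $\langle6\rangle$. Let $T_\rho$ be the game consisting of them and $\rho$ additional agents who always prefer larger coalitions.

**Lemma 4.** *The game $T_1$ has a core stable outcome. The games $T_0$ and $T_\rho$ for $\rho\ge7$ have none.*

*Proof.* In $T_1$, put the additional agent together with the four $\langle6\rangle$-agents, and let the other three agents form a coalition. The non-zero loads are $\lambda(6)=5$ and $\lambda(4)=\lambda(5)=\lambda(7)=\lambda(8)=1$, so this outcome is core stable.

In an individually rational outcome, every trap agent has size at most $6$. For $T_0$ this leaves three cases.

- No coalition has size $5$ or $6$. Then the five agents with peaks $5$ and $6$ block.
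- Some coalition has size $6$. Then the $\langle5\rangle$-agent is alone, and she blocks together with the two $\langle3,6\rangle$-agents.
- Some coalition has size $5$. The two agents outside it prefer size $3$. If it contains a $\langle3,6\rangle$-agent, she blocks together with these two. Otherwise the two outsiders are the $\langle3,6\rangle$-agents, and they block together with the four $\langle6\rangle$-agents.

Finally, let $\rho\ge7$. Unless the additional agents form a coalition on their own, each of them has size below $\rho$, and they block. Hence a core stable outcome would restrict to one of $T_0$. ∎

Let $\rho^*$ be the largest $\rho$ for which $T_\rho$ has a core stable outcome. By Lemma 4, it is an absolute constant between $1$ and $6$.

**Theorem 5.** *Deciding whether an anonymous game has a core stable outcome is NP-complete, even for strictly single-peaked preferences.*

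*Proof.* Consider a graph with vertices $v\in[\nu]$ and edges numbered $e\in[m]$, in which we seek an independent set of size $\kappa\ge1$. Set
$$q=\kappa+\rho^*,\qquad W=(\kappa+1)q+1,\qquad Z=\kappa W(m+1)+q,$$
and let $s_j=2Z+2j$ for $j\in[m+\nu]$. Note that $s_1>q+7$. For a vertex $v$, define
$$F_v(0)=0,\qquad F_v(e)=W\,(e+\mathbf 1_{v\in e})\quad\text{for } e\in[m].$$
This function is non-decreasing and bounded by $W(m+1)\le Z$.

The game contains the seven trap agents, $q$ *pool agents* who always prefer larger coalitions, and a group $G_j$ of $s_j$ agents for each $j\in[m+\nu]$.

- For an edge $e$, let $a_e=W(\kappa e+1)+q\le Z$. The group $G_e$ has $a_e$ agents with order $\langle s_e\rangle$ and $s_e-a_e$ agents with order $\langle s_e+1\rangle$.
- For a vertex $v$ and $j=m+v$, half of $G_j$ has order $\langle s_j+1\rangle$. The other half are *signal agents*. A signal agent with *reach* $l\le s_j$ has the strictly single-peaked order
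$$s_j\succ s_j-1\succ\dots\succ l\succ s_j+1\succ l-1\succ\dots\succ1\succ s_j+2\succ\dots\succ n.$$
For each edge $e$, exactly $F_v(e)-F_v(e-1)$ of the signal agents have reach $s_e+1$. The rest have reach $s_j$.

The number of agents is polynomial. Every member of $G_j$ prefers $s_j$ to all sizes outside $\{s_j,s_j+1\}$, and prefers being alone to all sizes above $s_j+1$.

**Intuition:** The trap forces $\kappa$ vertex groups to grow by one agent. When the group of $v$ grows, its signal agents add $F_v(e)$ to the load at $s_e+1$. This load has room for only one endpoint of $e$.

**Claim 1.** *If the graph has an independent set $I$ of size $\kappa$, then there is a core stable outcome.*

*Proof.* Let every group form a coalition, and add one pool agent to $G_{m+v}$ for each $v\in I$. Arrange the trap agents and the other $\rho^*$ pool agents as in a core stable outcome of $T_{\rho^*}$. Only these last $7+\rho^*$ agents can prefer a size below $s_1$, so no set of such a size blocks. No trap agent prefers a size of $s_1$ or more.

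For an edge $e$, the independence of $I$ gives
$$\lambda(s_e+1)\le (s_e-a_e)+\sum_{v\in I}F_v(e)+q\le (s_e-a_e)+W(\kappa e+1)+q=s_e .$$
Any other size $k\ge s_1$ is preferred by at most $k/2$ members of the group $G_j$ with $k\in\{s_j,s_j+1\}$, if there is such a group. It is further preferred by at most $\kappa W(m+1)$ signal agents of other groups and by at most $q$ pool agents. Hence $\lambda(k)\le k/2+Z<k$. ■

For the converse, fix a core stable outcome. For each $j$ it has a coalition $C_j$ of size $s_j$ or $s_j+1$, as otherwise $G_j$ would block. Call $j$ *large* if $|C_j|=s_j+1$, and let $L$ be the number of large indices. The remaining coalitions contain $q+7-L<s_1$ agents in total.

**Claim 2.** *At most $q$ members of $G_j$ lie outside $C_j$. No edge index is large, and $L\ge\kappa$.*

*Proof.* By individual rationality, the coalitions $C_{j'}$ with $j'\ge j$ contain only pool agents and members of groups $G_{j'}$ with $j'\ge j$. Their total size is at least the total size of these groups. So at most $q$ members of these groups lie outside these coalitions. As no member of $G_j$ accepts a coalition $C_{j'}$ with $j'>j$, the first statement follows.

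If an edge index $e$ were large, then all $a_e>q$ agents of $G_e$ with order $\langle s_e\rangle$ would lie outside $C_e$, a contradiction.

Finally, the agents outside all coalitions $C_j$ are the seven trap agents and $q-L$ others. The preferences of these others are increasing on $[q+7]$. Their coalitions therefore form a core stable outcome of $T_{q-L}$. Thus $q-L\le\rho^*$, that is, $L\ge\kappa$. ■

Choose a set $I$ of $\kappa$ vertices $v$ for which $m+v$ is large, and suppose that $I$ contains both endpoints of an edge $e$. The size $s_e+1$ is unused, so it is preferred by the $s_e-a_e$ agents of $G_e$ who have it as their peak. By Claim 2, it is also preferred by at least $F_v(e)-q$ signal agents in $C_{m+v}$ for each $v\in I$. Consequently,
$$\lambda(s_e+1)\ge s_e-a_e+W(\kappa e+2)-\kappa q=s_e+1,$$
which contradicts core stability. Hence $I$ is independent. ∎

Our second reduction shows that the absence of ties is essential for both algorithms of Section 3.

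**Theorem 6.** *Deciding whether a single-peaked anonymous game has a Nash stable outcome is NP-complete. The same holds for strictly core stable outcomes.*

*Proof.* Take a 3-SAT formula with variables $x_1,\dots,x_\nu$ and clauses $Q_1,\dots,Q_m$. Let $z_c=\nu+1+c$ for $c\in[m+1]$, and let $L=z_{m+1}$. Define *demands*
$$d(z_1)=\nu+1,\qquad d(z_c)=\nu\ \ (2\le c\le m),\qquad d(z_{m+1})=\nu-1,$$
and set $d(j)=0$ for all other $j\in[L]$. Thus $d(j)<j$ for all $j$. Further, let
$$E=\nu(2m+2+L),\qquad a_i=4iE,\qquad p_i=a_i+m+1,\qquad H_i=[a_i,\,a_i+E+1].$$
The intervals $H_1,\dots,H_\nu$ are disjoint and lie above $L+1$. There are three kinds of agents, and only the last kind depends on the stability notion.

- *Base agents.* For each $j\in[L]$, there are $2j-d(j)$ agents with order $\langle j\rangle$.
- *Messengers.* Each literal $\ell$ has messengers numbered $t=1,\dots,m+1$. Messenger $t$ has *reach* $z_{t-1}$ if $t\ge2$ and $\ell\in Q_{t-1}$, and reach $z_t$ otherwise. Each positive literal has $L$ further messengers of reach $L$, so there are $E$ messengers in total.

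  A messenger of $x_i$ or $\neg x_i$ has three indifference classes. Her *top* class is $[a_i,p_i+1]$ for $\neg x_i$ and $[p_i+2,a_i+E+1]$ for $x_i$. Her *middle* class consists of the other sizes from her reach up to $a_i+E+1$. All remaining sizes come last. This order is single-peaked.
- *Anchors.* Each variable $x_i$ has $a_i$ anchors. For Nash stability, they all have order $\langle a_i+E+1\rangle$. For the strict core, half of them have order $\langle p_i,p_i+L\rangle$ and half have order $\langle p_i+L\rangle$.

For every $c\in[m]$,
$$\text{the literal $\ell$ has exactly } c+\mathbf 1_{\ell\in Q_c}\text{ messengers of reach at most } z_c. \tag{1}$$

**Intuition:** The anchors of a variable tie down the messengers of one of its literals. The messengers of the other literal are free to meet the demands, and by (1) they suffice only if every clause is satisfied.

**Claim 3.** *If the formula is satisfiable, then there is a stable outcome.*

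*Proof.* Fix a satisfying assignment. The anchors of $x_i$ form a coalition with the messengers of its false literal. This coalition has size $p_i$ if $x_i$ is true and size $p_i+L$ otherwise, so these messengers are in their top class.

For each true literal, give size $z_t$ to messenger $t$ and size $L$ to its further messengers, if any. Then, for each clause $Q_c$, select a true literal in it and move its messenger $c+1$ from $z_{c+1}$ to $z_c$. Give all base agents their peaks. Now $2j$ agents have size $j$ for each $j<L$, and a multiple of $L$ agents have size $L$. So we obtain an outcome, in which the messengers of true literals are in their middle class.

Only anchors and messengers of true literals prefer any size to their current one, and those belonging to the variable $x_i$ prefer only sizes in $H_i$.

For Nash stability, the only target in $H_i$ comes from the coalition of the anchors of $x_i$. It is $p_i+1$ if $x_i$ is true and $p_i+L+1$ otherwise. In neither case is it in the top class of the true literal, so nobody deviates.

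For the strict core, nobody prefers a used size. An unused size in $H_i$ is weakly preferred only by messengers and by at most half of the anchors of $x_i$. These are at most $E+a_i/2<a_i$ agents, too few to weakly block. ■

**Claim 4.** *In every stable outcome:*

1. *all base agents have their peak sizes, and no messenger has a size below her reach;*
2. *no anchor has size at most $L$; and*
3. *each variable has a literal none of whose messengers has size at most $L$.*

*Proof.* We begin with Nash stability. The two base agents with peak $1$ are alone. If at least two coalitions have size $j-1$, where $2\le j\le L$, then $j$ is a target of every agent. All base agents with peak $j$ then have size $j$, and since there are more than $j$ of them, at least two coalitions have size $j$. By induction, every size in $[L]$ is a target of every agent. This gives the first statement.

Next we show, for $i=\nu,\dots,1$, that the anchors of $x_i$ share a coalition which contains no other anchors and has size in $[a_i,a_i+E]$. Let $C$ be a largest coalition without anchors of variables $x_{i'}$ with $i'>i$. By induction, every anchor of $x_i$ lies in a coalition without such anchors, and so has size at most $|C|$.

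If $C$ contains a base agent or an anchor of an earlier variable, then $|C|<a_i$ by individual rationality. Otherwise $|C|\le a_i+E$. In both cases, an anchor of $x_i$ outside $C$ would want to join $C$. So $C$ contains all $a_i$ of these anchors, and the second case applies. This proves the second statement. Moreover, $|C|+1\in H_i$ is in the top class of one literal of $x_i$, and it is a target of every agent of size at most $L$. This proves the third.

For the strict core, recall that nobody can prefer a used size. Every $j\in[L]$ is used, since otherwise $j$ base agents with peak $j$ would block. This gives the first statement. Some size $h\in[p_i,p_i+L]$ is also used, since otherwise the anchors of $x_i$ and the messengers of $\neg x_i$ would weakly block, forming a set of size $p_i$. The anchors of $x_i$ prefer $h$ to all sizes up to $L$, and so do the messengers of one of its literals. The other two statements follow. ■

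Given a stable outcome, make one literal of each variable false as in Claim 4(3). More than $z_c$ base agents have size $z_c$, so at least $2z_c$ agents have this size. By Claim 4, at least $d(z_c)$ of them are messengers, and these belong to true literals and have reach at most $z_c$. Summing over $z_1,\dots,z_c$ and using (1), we obtain for every $c\in[m]$ that
$$\nu c+1\le\sum_{\ell\text{ true}}\bigl(c+\mathbf 1_{\ell\in Q_c}\bigr).$$
Since exactly $\nu$ literals are true, $Q_c$ contains a true literal. ∎

## 5. Nash Stability with Two Colors

Theorem 2 relies on the fact that a coalition of size $s$ offers only the adjacent target $s+1$. A coalition with $r$ red and $b$ blue agents instead offers the *red target* $(r+1)/b$ and the *blue target* $r/(b+1)$. When $r$ is much larger than $b$, the blue target is far from $r/b$. We use it as a pointer from a clause to a literal.

**Theorem 7.** *Deciding whether a diversity game has a Nash stable outcome is NP-complete, even for two colors and strictly single-peaked preferences.*

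*Proof.* Take a 3-SAT formula with $\nu$ variables and $m$ clauses of exactly three literals each. We use $k=2\nu+3m$ *sites*. Sites $2i-1$ and $2i$ are the *literal sites* of $x_i$ and $\neg x_i$. They are followed by three consecutive *clause sites* for each clause, one per literal. For a clause site $j$, let $\ell(j)$ be the corresponding literal site. Set
$$\Delta=2k+4,\qquad U=4k^2\Delta^2,\qquad w_j=U+j\Delta .$$
The *windows* $J_j=(w_j-2k-1,\,w_j+2)$ are pairwise disjoint and lie above $U$.

We assign integers $a_j$, $b_j$ and $c_j$ to each site.

- A literal site has $a_j=w_j-2$, $b_j=1$ and $c_j=2$.
- The three sites of a clause have *thresholds* $h_j=2,2,4$, in this order. With $\ell=\ell(j)$, a clause site has
$$b_j=\Bigl\lfloor\frac{w_\ell}{w_j-w_\ell}\Bigr\rfloor,\qquad a_j=w_\ell(b_j+1)+1-h_j,\qquad c_j=4 .$$

Write
$$\theta_j(e)=\frac{a_j+e}{b_j},\qquad y_j(e)=\frac{a_j+e}{b_j+1},\qquad u_j=\theta_j(c_j).$$
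For a literal site, $u_j=w_j$.

**Claim 5.** *Let $j$ be a clause site, $\ell=\ell(j)$ and $e\in\{0,\dots,4\}$. Then $|\theta_j(e)-w_j|<1$. Moreover, $y_j(e)\in(w_\ell-1,w_\ell]$ if $e<h_j$, and $y_j(e)\in(w_\ell,w_\ell+1)$ otherwise.*

*Proof.* Let $\delta=w_j-w_\ell\le k\Delta$. Then $b_j\ge4k\Delta$, and $\delta\le w_\ell/b_j<\delta+\delta/b_j\le\delta+\frac14$. Both statements now follow from $|e+1-h_j|\le3$ and the identities
$$\theta_j(e)=w_\ell+\frac{w_\ell}{b_j}+\frac{e+1-h_j}{b_j},\qquad y_j(e)=w_\ell+\frac{e+1-h_j}{b_j+1}. \qquad ■$$

The game has the following agents.

- Each site $j$ has $b_j$ blue agents with order $\langle u_j\rangle$.
- Each site $j$ has $a_j$ red *anchors* with order $\langle w_j+2\rangle$.
- Certain sites $j$ have $g_j$ red *movers* with order $\langle\theta_j(g_j),\,w_{j+1}+2\rangle$. We set $g_j=2$ for the first site of each variable and of each clause, and $g_j=4$ for the second site of each clause. The other sites have no movers.

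There are $2\nu+6m$ movers. All numbers are polynomial in $k$, so the game can be constructed in polynomial time. If $R$ is the number of red agents, then
$$\sum_j b_ju_j-R=\sum_jc_j-(2\nu+6m)=2\nu+6m\le2k. \tag{2}$$

**Intuition:** The small slack in (2) forces one coalition per site, so only the movers have a choice. The two movers of a variable select its true literal. The six movers of a clause cannot meet all three thresholds, and a site below its threshold attracts the blue agent of its literal unless that literal is true.

**Claim 6.** *If the formula is satisfiable, then there is a Nash stable outcome.*

*Proof.* Fix a satisfying assignment. Let $C_j$ consist of the blue agents and anchors of site $j$ together with $e_j$ movers, distributed as follows.

The two movers of a variable go to the site of its true literal. In each clause, we select a true literal. According to whether it is the first, second or third one, the three sites receive
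$$(0,2,4),\qquad(2,0,4)\qquad\text{or}\qquad(2,4,0)$$
movers. In each case, the movers of a site $j$ go together to $j$ or to $j+1$. The site of the selected literal is the only one in its clause with $e_j<h_j$.

The ratio and the red target of $C_j$ both lie in $J_j$. Being alone is the worst option of every red agent. An anchor of site $j$ prefers only values in $J_j$ to her current one, so she does not deviate. A mover of site $j$ who is in $C_j$ has her peak ratio, since then $e_j=g_j$. If she is in $C_{j+1}$, she prefers exactly the values in $[\theta_j(g_j),\theta_{j+1}(e_{j+1}))$. Only the red target of $C_j$ could be among them. But in all our distributions we then have $e_j+1<g_j$, so this target is too small.

A blue agent of site $j$ prefers exactly the values in $(\theta_j(e_j),u_j]\subseteq J_j$. The blue targets of literal sites are below $U$, and by Claim 5 those of clause sites lie in the windows of literal sites. Hence no blue agent of a clause site deviates.

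The blue agent of a true literal has her peak ratio. For a false literal with site $\ell$, every clause site $j$ with $\ell(j)=\ell$ has $e_j\ge h_j$. Its blue target exceeds $w_\ell=u_\ell$ by Claim 5, so the blue agent of site $\ell$ does not deviate either. ■

**Claim 7.** *Every Nash stable outcome consists of coalitions $C_1,\dots,C_k$, where $C_j$ contains exactly the blue agents and anchors of site $j$ and some number $e_j\le c_j$ of movers. Each mover of site $j$ lies in $C_j$ or $C_{j+1}$.*

*Proof.* Every coalition contains a blue agent, because red agents rank the ratio $\infty$ last and would otherwise join any coalition with a blue agent. Therefore the ratios of all blue agents sum to $R$.

By individual rationality, a blue agent of site $j$ has ratio at most $u_j$. By (2), her ratio is then at least $u_j-2k$, and so it lies in $(w_j-2k-1,\,w_j+1)$. It follows that every coalition has its ratio and its red target in one and the same window, and that every window contains the ratio of some coalition.

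An anchor of site $j$ prefers every value in $J_j$ to every value in another window. Since a red target in $J_j$ is on offer, her ratio lies in $J_j$. In the same way, a mover of site $j$ prefers every value in $J_j$ to every value in a window other than $J_j$ and $J_{j+1}$. So her ratio lies in one of these two windows.

Suppose that distinct coalitions $C$ and $C'$ have ratios in $J_j$, and that the ratio of $C$ is at most that of $C'$. Then $C$ has more than $U>2k$ red members, so it contains an anchor of site $j$. The red target of $C'$ is larger than her ratio and smaller than her peak, so she would deviate. Thus each window contains exactly one coalition. The bound $e_j\le c_j$ follows from the individual rationality of its blue members. ■

Given a Nash stable outcome, call the literal with site $\ell$ true if $e_\ell=2$. By Claim 7, the two sites of a variable have two movers in total, so at most one of its literals is true.

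The three sites of a clause have six movers in total, while their thresholds sum to eight. Hence one of them, say $j$, has $e_j<h_j$. By Claim 5, the blue target of $C_j$ lies in $(w_\ell-1,w_\ell]$, where $\ell=\ell(j)$. If $e_\ell\le1$, the blue agent of site $\ell$ would have ratio at most $w_\ell-1$ and would join $C_j$. So $e_\ell=2$, and the clause contains a true literal. Giving arbitrary values to the variables without a true literal yields a satisfying assignment. ∎

## 6. Conclusions and future work

We have determined the complexity of Nash stability, the core and the strict core in single-peaked anonymous games, with and without ties. Single-peakedness gives tractability in exactly two of these six cases, namely those where an agent's stability is decided next to her peak. For ratios, it does not give tractability even for Nash stability with strict preferences.

Our reductions use agents who treat the two sides of their peak very differently. We do not know whether Theorems 5 and 7 remain true when agents rank values by their distance from the peak. The proof of Theorem 6 uses ties below an agent's top class, which leaves open whether Theorems 2 and 3 extend to preferences that have a plateau at the top and are strict elsewhere. Finally, one may ask whether the hard cases become fixed-parameter tractable when parameterized by the number of distinct preference orders.
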